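\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Ordered groups which have o-minimal open core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an expansion of a densely ordered abelian group has o-minimal open core exactly when it is definably complete and uniformly finite. Having o-minimal open core is therefore an elementary property of such structures. This settles, for groups and fields, a question of Dolich, Miller and Steinhorn whose answer for general dense orders was recently shown to be negative. We go on to show that such an open core is generated by the open sets definable without parameters, and we obtain related uniformity results for every expansion of the real field which does not define the integers.
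\end{abstract}

\maketitle

\section{Introduction}

Let $M=(M,<,+,0,...)$ be a first-order expansion of a non-trivial densely ordered abelian group. Definitions may use parameters unless we say otherwise, and $M^n$ carries the product of the order topologies. The open core $M^\circ$, introduced by Miller and Speissegger in \cite{ms}, is the reduct of $M$ generated by the definable open sets of all arities. It defines the order, the addition and the closure of every set definable in $M$. One calls $M$ definably complete if each non-empty definable subset of $M$ which is bounded above has a supremum. One calls $M$ uniformly finite if, in each definable family of subsets of $M$, the finite members have bounded size. Our subject is the question ``if $M^\circ$ is o-minimal, must $N^\circ$ be o-minimal for every $N\equiv M$?''.

For o-minimality itself the corresponding statement is the theorem of Knight, Pillay and Steinhorn in \cite{kps}. For open cores the question comes from the work of Dolich, Miller and Steinhorn in \cite{dms}, where it is proved that definable completeness and uniform finiteness together make $M^\circ$ o-minimal. What is at issue is whether uniform finiteness is necessary. The theorem of \cite{kps} does not decide this, because a definable family of finite sets need not be definable as a family in $M^\circ$. Nor can one appeal to combinatorial tameness of $M$, in view of the examples of Hieronymi, Nell and Walsberg in \cite{hnw}.

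The closest earlier work is that of Block Gorman and Elbaz Saban in \cite{be}. They construct an expansion of $(\mathbb{Q},<)$ which has o-minimal open core and has an elementary extension whose open core is not o-minimal. Their example has no group operation, and they expected that similar examples would exist in the presence of algebraic structure. We show in Theorem \ref{main} that no such example expands an ordered group: if $M^\circ$ is o-minimal then $M$ is uniformly finite, and so the question has a positive answer. No assumption of saturation or archimedeanity is made. By \cite{be}, the group operation cannot be dispensed with.

One step of our argument resembles an idea of Boxall and Hieronymi. Theorem 2.2 of \cite{bh} says, roughly, that an expansion has no new open sets precisely when the realisations of the type of a generic tuple in the expansion are dense among the realisations of its type in the original structure. In \cite{bh} this density is verified in examples in order to identify their open sets. We use a similar density, obtained by taking closures, as permission to perturb a generic tuple, and we apply it to long tuples drawn from a single member of a definable family. If such tuples are never generic then the o-minimal structure controls the family. If they can be generic then other members of the family pass close to any small perturbation of the tuple, and we obtain a contradiction by subtracting one member from another. Section 2 carries this out for families of finite sets.

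In Section 3 we do the same for families of continuous functions. The outcome, Theorem \ref{param}, is that an o-minimal open core is generated by the open sets which are definable without parameters. Hence $Th(M)$ has a single complete o-minimal theory as an open core. It also follows that, for expansions of an o-minimal ordered group, the property of having no new open sets passes from one model to all models.

In Section 4 we work over $\mathbb{R}$ and give up o-minimality of the open core. One of the lemmas of Section 2 allows us to remove the monotonicity hypothesis from a Baire category theorem of Hieronymi and Walsberg in \cite{hw}. We conclude that an expansion of the real field fails to define $\mathbb{Z}$ exactly when each of its definable families of nowhere dense subsets of $\mathbb{R}$ is uniformly porous. This gives an analogue of uniform finiteness for expansions of the real field which have d-minimal open core.

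\section{General results}

Standard facts about o-minimal structures, for which see \cite{vdd}, are used without comment. If $M^\circ$ is o-minimal then the group is divisible and, as one sees by taking closures, $M$ is definably complete and a definable subset of $M$ is finite if and only if it is nowhere dense.

For the lemmas of this section we allow $M$ to have auxiliary sorts. These may supply parameters, may be quantified over and may index definable families. The open core, definable completeness and uniform finiteness continue to refer to subsets of powers of the group sort, which we still denote by $M$. This will let us change the group at one point in the proof of Theorem \ref{main}.

\begin{defn}\label{rich}
A family of subsets of $M$ is rich if for every $k\geq 1$ there is some $\varepsilon>0$ such that, given any $k$ non-empty open subintervals of $(0,\varepsilon)$, some member of the family meets all of them.
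\end{defn}

If $(G_b)_{b\in B}$ is a rich family of finite sets and $e>0$, then the sets $G_b\cap(0,e)$ have unbounded size. For $F,F^\prime\subseteq M$ we write $F-F^\prime=\{x-y:x\in F,\ y\in F^\prime\}$. A density condition resembling that of \cite{bh} appears in the next lemma, in a form which speaks of definable sets instead of types.

\begin{lem}\label{spread}
(1) Let $(F_a)_{a\in A}$ be a family of subsets of $M$ such that $\bigcup_{a\in A}F_a^k$ is somewhere dense in $M^k$ for every $k\geq 1$. Then the family $(F_a-F_b)_{a,b\in A}$ is rich.

(2) If $M^\circ$ is o-minimal and $M$ is not uniformly finite, then $M$ defines a rich family of finite sets.
\end{lem}

\proof For (1), fix $k$ and let $W$ be a non-empty open set in which $\bigcup_{a}F_a^k$ is dense. Choose $b\in A$, $\bar{c}\in F_b^k\cap W$ and $\varepsilon>0$ such that $\bar{c}+(0,\varepsilon)^k\subseteq W$. Let $J_1,...,J_k$ be non-empty open subintervals of $(0,\varepsilon)$. Some $F_a^k$ meets $\bar{c}+(J_1\times...\times J_k)$, and then $F_a-F_b$ meets every $J_i$.

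For (2), we first check that if $Z\subseteq M^k$ is definable in $M^\circ$ and has empty interior, then the finite sets $F$ with $F^k\subseteq Z$ have bounded size. When $k=1$ the set $Z$ is finite. When $k>1$, let $Z^\prime$ be the set of $\bar{x}\in M^{k-1}$ for which the fibre $Z_{\bar{x}}$ is infinite. By o-minimality $Z^\prime$ is definable in $M^\circ$ and has empty interior, and there is a bound $m$ on the sizes of the finite fibres of $Z$. If $F^k\subseteq Z$ and $|F|>m$ then $F^{k-1}\subseteq Z^\prime$, so the assertion follows by induction.

Now take a definable family which witnesses the failure of uniform finiteness. Its finite members are its nowhere dense members, so they form a definable family $(F_a)_{a\in A}$. The closure of $\bigcup_aF_a^k$ is definable in $M^\circ$, and by the previous paragraph it has non-empty interior. So (1) applies. \endproof

The set of $n$-element members of a definable family is definable for each $n$, but we cannot quantify over $n$. To get round this we use the fact that size is locally constant, and replace extreme values by locally extreme values. Call a binary relation $\sim$ on a set $P$ totally bounded if $P$ is the union of finitely many sets $Q$ such that $p\sim q$ for all $p,q\in Q$. Given $f:P\rightarrow M$, call $v\in M$ a local infimum of $f$ for $\sim$ if, for every $\eta>0$, there is some $p\in P$ such that
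\[
f(p)<v+\eta\quad\text{and}\quad f(q)\geq v\ \text{ for all }q\sim p.
\]
Call $v$ a local supremum of $f$ for $\sim$ if $-v$ is a local infimum of $-f$.

\begin{lem}\label{extrema}
If $\sim$ is totally bounded then $f$ has only finitely many local infima and local suprema for $\sim$.
\end{lem}

\proof It is enough to deal with infima. Let $Q_1,...,Q_n$ witness total boundedness and suppose $v_0<...<v_n$ are local infima. Take $\eta>0$ less than every $v_{i+1}-v_i$ and let $p_i$ be a witness for $v_i$ and $\eta$. There are $i<j$ such that $p_i$ and $p_j$ lie in the same $Q_l$. Then $v_j\leq f(p_i)<v_i+\eta<v_j$, which is absurd. \endproof

For $r>0$ and $F,F^\prime\subseteq M$, write $F\sim_rF^\prime$ if every point of either set is at distance less than $r$ from some point of the other. Say that $F$ is $r$-separated if distinct points of $F$ are at distance at least $r$. Call $e>0$ archimedean if for every $r>0$ there is some $n<\omega$ with $nr>e$. When the group is divisible we have three elementary observations.\\

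\noindent (A) If $F$ and $F^\prime$ are $2r$-separated and $F\sim_rF^\prime$, then the relation $|x-y|<r$ is the graph of an increasing bijection from $F$ to $F^\prime$. Indeed each point of either set is related to exactly one point of the other.\\

\noindent (B) If $e$ is archimedean then $\sim_r$ is totally bounded on the subsets of $[0,e]$. Indeed $[0,e]$ can be partitioned into finitely many intervals of length less than $r$, and two subsets which meet the same intervals are related.\\

\noindent (C) A set which meets $(ix/k,(i+1)x/k)$ for all $0\leq i<k$ meets every open subinterval of $(0,x)$ of length at least $2x/k$.

\begin{lem}\label{sequence}
Suppose $M$ is divisible and definably complete, $e$ is archimedean and $(F_a)_{a\in A}$ is a definable family of finite subsets of $[0,e]$ of unbounded size. Then $M$ defines an infinite set $V$ of positive elements such that $V\cap[\delta,\infty)$ is finite for every $\delta>0$.
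\end{lem}

\proof We may discard the members with fewer than two points. Let $g(a)$ be the least distance between distinct points of $F_a$, and write $a\sim_rb$ for $F_a\sim_rF_b$. Let $V$ be the set of all $v>0$ such that $v$ is a local supremum of $g$ for $\sim_{v/4}$. This set is definable. Every element of $V\cap[\delta,\infty)$ is a local supremum of $g$ for $\sim_{\delta/4}$, so $V\cap[\delta,\infty)$ is finite by (B) and Lemma \ref{extrema}.

Let $n$ be the size of some member of the family and put $v_n=\sup\{g(a):|F_a|=n\}$. Then $0<v_n\leq e/(n-1)$. We claim that $v_n\in V$. Given $\eta>0$, choose $a$ such that $|F_a|=n$ and $g(a)>\max(v_n-\eta,v_n/2)$. Suppose $b\sim_{v_n/4}a$ and $g(b)>v_n$. Then $F_a$ and $F_b$ are both $(v_n/2)$-separated, so $|F_b|=n$ by (A). This is incompatible with the definition of $v_n$, and the claim follows. Since $n$ can be taken arbitrarily large and $e$ is archimedean, $V$ is infinite. \endproof

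The set $V$ is infinite and nowhere dense, so it cannot exist when $M^\circ$ is o-minimal. This already disposes of archimedean groups. For the others we measure how densely a rich family fills a short interval.

\begin{lem}\label{slow}
Suppose $M^\circ$ is o-minimal and $M$ is not uniformly finite. Then $M$ has no archimedean element, and $M^\circ$ defines a function $h:M^{>0}\rightarrow M^{>0}$ with these two properties:

(1) for every $k\geq1$, we have $kh(x)\leq x$ for all sufficiently small $x>0$,

(2) for every $x>0$, there is some $n\geq 1$ such that $nh(x)>x$.
\end{lem}

\proof By Lemma \ref{spread} there is a rich definable family $(G_b)_{b\in B}$ of finite sets. If $e$ were archimedean then Lemma \ref{sequence}, applied to the sets $G_b\cap(0,e)$, would give an infinite nowhere dense definable set. So no element is archimedean.

For $x>0$, let $H(x)$ be the set of all $\delta>0$ such that some $G_b$ meets every open subinterval of $(0,x)$ of length $\delta$. It contains every $\delta>x$. Let $h_0(x)=\inf H(x)$. The function $h_0$ is definable in $M$ and non-decreasing. For each $k$, richness and (C) give $h_0(x)\leq 2x/k$ for all sufficiently small $x$.

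Fix $x>0$ and call $u\geq 0$ negligible if $nu\leq x$ for all $n<\omega$. If $G_b$ witnesses $\delta\in H(x)$ then $(|G_b|+1)\delta>x$, since otherwise $(0,x)$ would contain $|G_b|+1$ disjoint open intervals of length $\delta$. So every negligible element is a lower bound for $H(x)$. As $x$ is not archimedean there is a positive negligible element, and hence $h_0(x)>0$. If $h_0(x)$ were negligible then $2h_0(x)$ would be negligible too, and it would be a greater lower bound for $H(x)$. So $nh_0(x)>x$ for some $n$.

It remains to pass to the open core. Let $S$ be the closure of $\{(x,y):x>0,\ y\leq h_0(x)\}$. For $x>0$, the open set $\{(x^\prime,y^\prime):x^\prime<2x,\ y^\prime>h_0(2x)\}$ is disjoint from $S$. Therefore $h(x)=\sup\{y:(x,y)\in S\}$ exists and satisfies $h_0(x)\leq h(x)\leq h_0(2x)$. The function $h$ is definable in $M^\circ$, and these inequalities give (1) and (2). \endproof

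We need two results from the literature. The first is Theorem A of \cite{dms}.

\begin{fact}\label{dmsfact}
A definably complete and uniformly finite expansion of a densely ordered group has o-minimal open core.
\end{fact}

The second is the dichotomy for o-minimal groups which is given by the trichotomy theorem of Peterzil and Starchenko in \cite{ps}, together with the analysis of the linear case by Loveys and Peterzil in \cite{lp}. We only need its consequence for germs at $0$. It is usually stated for saturated structures, but both alternatives pass to elementary substructures.

\begin{fact}\label{trichotomy}
Let $N$ be an o-minimal expansion of an ordered group. Then at least one of the following holds:

(1) there are an open interval $I\subseteq N$ and definable operations $\oplus$ and $\otimes$ such that $(I,<,\oplus,\otimes)$ is an ordered field,

(2) every definable $h:N^{>0}\rightarrow N$ which tends to $0$ at $0$ satisfies $h(x+y)=h(x)+h(y)$ for all sufficiently small $x,y>0$.
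\end{fact}

\begin{thm}\label{main}
For an expansion $M$ of a densely ordered abelian group, these conditions are equivalent:

(1) $M$ has o-minimal open core,

(2) $M$ is definably complete and uniformly finite,

(3) every structure elementarily equivalent to $M$ has o-minimal open core.
\end{thm}

\proof Condition (2) is preserved under elementary equivalence, so it implies (3) by Fact \ref{dmsfact}. Clearly (3) implies (1). Assume (1). We already know that $M$ is definably complete. Assume for a contradiction that $M$ is not uniformly finite, and let $h$ be as in Lemma \ref{slow}.

We first treat the case where $+$ is the addition of a definable ordered field, and here we allow auxiliary sorts. Let $s=\inf\{h(x)/x:x>0\}$. Call $u\geq 0$ infinitesimal if $u\leq 1/n$ for all $n\geq 1$. By property (1) of $h$, the element $s$ is infinitesimal. By property (2), every infinitesimal is at most $s$. Since $1$ is not archimedean there is a positive infinitesimal, so $s>0$. But then $2s$ is an infinitesimal greater than $s$. This proves that every expansion of an ordered field with o-minimal open core is uniformly finite, even when auxiliary sorts are present.

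In the general case we apply Fact \ref{trichotomy} to $M^\circ$. Suppose its first alternative holds. Consider the structure whose main sort is the ordered field $I$, which has $M$ with all of its structure as an auxiliary sort, and which has the inclusion map from $I$ to $M$. An open subset of $I^n$ definable in this structure is an open subset of $M^n$ definable in $M$. So this structure has o-minimal open core, and it is uniformly finite by the previous paragraph. On the other hand, let $c\in I$ and let $(G_b)_{b\in B}$ be the rich family in $M$ given by Lemma \ref{spread}. The sets $(c+G_b)\cap I$ form a definable family of finite subsets of $I$ of unbounded size, which is impossible.

So the second alternative holds. By property (1), $h$ tends to $0$ at $0$. Hence there is some $c>0$ such that $h(x/2)=h(x)/2$ for all $x\in(0,c]$. By property (2) we can choose $n$ with $nh(c)>c$. The definable set $Y=\{x\in(0,c]:nh(x)>x\}$ is non-empty and closed under division by $2$. Its infimum $t$ therefore satisfies $0\leq t\leq t/2$, so $t=0$. This contradicts property (1) of $h$, and condition (2) of the theorem follows. \endproof

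An expansion of the real field has o-minimal open core if and only if it defines no infinite closed discrete subset of $\mathbb{R}$. This is 2.8 of \cite{hm}, which builds on \cite{ms}. So in that setting Theorem \ref{main} can be stated without mention of open cores.

\begin{cor}\label{realfield}
An expansion of the real field is uniformly finite if and only if it defines no infinite closed discrete subset of $\mathbb{R}$.
\end{cor}

\section{Adding parameters}

From now on $M$ is one-sorted. Theorem \ref{main} leaves open the possibility that the new parameters in an elementary extension give rise to a richer o-minimal structure. We now exclude this.

Let $L_0$ be the language with one predicate for each formula which, without parameters, defines an open set in $M$. Let $M_0$ be the resulting $L_0$-structure. The order and the addition are $\emptyset$-definable in $M_0$. The language $L_0$ depends only on $Th(M)$, and $N\equiv M$ implies $N_0\equiv M_0$. If $M^\circ$ is o-minimal then so is $M_0$, and definable closure in $M_0$ is a pregeometry, which we denote by $dcl_0$. The first lemma is in essence the implication from (3) to (2) in Theorem 2.2 of \cite{bh}, for the expansion $M$ of $M_0$ and the empty set of parameters.

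\begin{lem}\label{density}
Suppose $M^\circ$ is o-minimal. Let $X\subseteq M^n$ be $\emptyset$-definable in $M$ and let $\bar{c}\in X$ be $dcl_0$-independent. Then $X$ is dense in some open neighbourhood of $\bar{c}$.
\end{lem}

\proof The closure of $X$ is $\emptyset$-definable in the o-minimal structure $M_0$. It contains the independent tuple $\bar{c}$, so it contains a neighbourhood of $\bar{c}$. \endproof

In the next proof a function is recovered from finitely many generic points on its graph. A device of this kind is used by Hasson and Onshuus in \cite{ho} to prove a stable embeddedness theorem for o-minimal sorts.

\begin{lem}\label{unary}
Suppose $M$ is $\omega$-saturated and $M^\circ$ is o-minimal. Then every function from $M$ to $M$ which is definable in $M^\circ$ is definable in $M_0$.
\end{lem}

\proof By the monotonicity theorem it is enough to consider a continuous function $f:J\rightarrow M$ definable in $M^\circ$, where $J$ is an open interval. There is a family $(f_b:J_b\rightarrow M)_{b\in B}$ of continuous functions on open intervals which is $\emptyset$-definable in $M$ and has $f$ as a member. For each $b\in B$ the set $U_b=\{x\in J\cap J_b:f_b(x)>f(x)\}$ is open, so it is a finite union of intervals. By Theorem \ref{main} there is some $K<\omega$ such that every $U_b$ has at most $K$ boundary points.

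Let $x_1<...<x_k$ be points of $J$ such that $\bar{c}=(x_1,f(x_1),...,x_k,f(x_k))$ is $dcl_0$-independent. We claim that $k\leq K+1$. By Lemma \ref{density}, the set
\[
X=\{(s_1,f_b(s_1),...,s_k,f_b(s_k)):b\in B\text{ and }s_1,...,s_k\in J_b\}
\]
is dense in an open neighbourhood $W$ of $\bar{c}$. Let $W^\prime$ be the set of all $(s_1,t_1,...,s_k,t_k)\in W$ such that $s_1<...<s_k$ lie in $J$ and $(-1)^i(t_i-f(s_i))>0$ for each $i$. It is open because $f$ is continuous. It is non-empty because we may take $s_i=x_i$ and $t_i=f(x_i)+(-1)^i\eta$ for small $\eta>0$. So $W^\prime$ meets $X$. This gives $b\in B$ and $s_1<...<s_k$ in $J\cap J_b$ at which $f_b-f$ is alternately negative and positive. Then $U_b$ has a boundary point in each interval $(s_i,s_{i+1})$, which proves the claim.

Choose such a tuple $\bar{c}$ with $k\geq 0$ as large as possible. For every $x\in J$ the tuple $(\bar{c},x,f(x))$ is then dependent, so either $x\in dcl_0(\bar{c})$ or $f(x)\in dcl_0(\bar{c},x)$. By $\omega$-saturation there are finitely many functions $g_1,...,g_l:M\rightarrow M$, definable over $\bar{c}$ in $M_0$, such that $f(x)\in\{g_1(x),...,g_l(x)\}$ for all but finitely many $x\in J$. Each set $\{x\in J:f(x)=g_i(x)\}$ is definable in $M^\circ$, so it is a finite union of points and intervals. Hence $f$ is definable in $M_0$. \endproof

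A theory $T^\prime$ is called an open core of a theory $T$ if the open core of each model of $T$ has the same definable sets as some model of $T^\prime$. It is known from \cite{dms} that for o-minimal groups this can be tested on unary sets and functions (see also Section 5 of \cite{gh}). We include the short induction.

\begin{thm}\label{param}
Suppose $M$ has o-minimal open core. Then, for every $N\equiv M$, the structures $N^\circ$ and $N_0$ have the same definable sets. In particular the complete o-minimal theory $Th(M_0)$ is an open core of $Th(M)$.
\end{thm}

\proof By Theorem \ref{main} every model of $Th(M)$ has o-minimal open core. The assertion that a given definable set is defined by some instance of a given $L_0$-formula is first-order. So we may pass to an elementary extension and assume $N$ is $\omega$-saturated.

We show by induction on $n$ that every function $N^n\rightarrow N$ definable in $N^\circ$ is definable in $N_0$. Lemma \ref{unary} is the case $n=1$. Let $f:N^{n+1}\rightarrow N$ be definable in $N^\circ$. For each $\bar{x}\in N^n$, the function $f(\bar{x},\cdot)$ is definable in $N_0$ by Lemma \ref{unary}. By saturation finitely many $L_0$-formulas suffice for this, and we may code them by a single formula $\psi(y,z,\bar{w})$. The set of pairs $(\bar{x},\bar{w})$ such that $\psi(y,z,\bar{w})$ defines the graph of $f(\bar{x},\cdot)$ is definable in $N^\circ$. Being an o-minimal expansion of an ordered group, $N^\circ$ has definable choice. So it defines a map $\bar{w}(\bar{x})$ on $N^n$ such that $f(\bar{x},y)=z$ is equivalent to $\psi(y,z,\bar{w}(\bar{x}))$. The coordinates of this map are definable in $N_0$ by the induction hypothesis, and hence so is $f$.

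Every set is determined by a two-valued function, so every set definable in $N^\circ$ is definable in $N_0$. The converse is immediate. \endproof

\begin{cor}\label{onemodel}
Let $M^\prime$ be an o-minimal expansion of an ordered group and let $M$ be an expansion of $M^\prime$. These conditions are equivalent:

(1) every open set definable in $M$ is definable in $M^\prime$,

(2) for every $N\equiv M$, every open set definable in $N$ is definable in the reduct $N^\prime$ of $N$ to the language of $M^\prime$,

(3) every family of open sets which is definable in $M$ is contained in a family which is definable in $M^\prime$.
\end{cor}

\proof Assume (1) and let $N\equiv M$. Each predicate of $L_0$ is defined in $M$ by an instance of some formula in the language of $M^\prime$, and this remains true in $N$. So every set definable in $N_0$ is definable in $N^\prime$. As $M^\circ$ is o-minimal, Theorem \ref{param} gives (2).

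Assume (2) and take a definable family of open sets in $M$. In an $\omega$-saturated elementary extension, all of its members are defined by instances of finitely many formulas in the language of $M^\prime$, and hence by instances of a single such formula. The same is then true in $M$, which gives (3). Condition (1) is a special case of (3). \endproof

For example, if all open sets definable in some expansion of the real field are semialgebraic, then in each definable family of open sets the number and the degrees of the polynomials required are bounded. The corollary also shows that, for an expansion of an o-minimal ordered group, it is enough to verify the criterion of \cite{bh} over one elementary submodel in order to know that there are no new open sets over any parameters.

\section{Expansions of the real line}

In this section $M$ is an expansion of $(\mathbb{R},<,+)$ whose open core need not be o-minimal. As in \cite{fhw}, a dense $\omega$-orderable set is a definable subset of $\mathbb{R}$ which is dense in some non-empty open interval and has a definable ordering of type $\omega$. Lemma 3.3 of \cite{hw}, in the form recorded in \cite{fhw}, says that if there is no such set then the union of a monotone definable family of nowhere dense subsets of $\mathbb{R}$ is nowhere dense. We shall prove a statement about arbitrary definable families which contains this one. First we reduce to finite sets.

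\begin{lem}\label{finite}
Let $(X_a)_{a\in A}$ be a definable family of nowhere dense subsets of $\mathbb{R}$. There is a definable family $(F_b)_{b\in B}$ of finite sets such that, whenever finitely many open intervals are all met by one $X_a$, they are all met by one $F_b$.
\end{lem}

\proof For $a\in A$ and $r,s>0$, let $F_{a,r,s}$ consist of those points of $[-s,s]$ which are endpoints of connected components of $\mathbb{R}\setminus\overline{X_a}$ of length at least $r$. This set is finite. An open interval which meets $X_a$ also meets $\mathbb{R}\setminus\overline{X_a}$, so it contains an endpoint of some component. It therefore meets $F_{a,r,s}$ whenever $r$ is small enough and $s$ is large enough. \endproof

\begin{thm}\label{uniform}
For an expansion $M$ of $(\mathbb{R},<,+)$, these conditions are equivalent:

(1) $M$ defines no dense $\omega$-orderable set,

(2) for every definable family $(X_a)_{a\in A}$ of nowhere dense subsets of $\mathbb{R}$ and every bounded non-empty open interval $I$, there is some $\varepsilon>0$ such that each $I\setminus X_a$ contains an open interval of length $\varepsilon$.
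\end{thm}

\proof If (1) fails then, by (C), the finite initial segments of a dense $\omega$-orderable set form a family for which (2) fails.

Suppose (2) fails. After a translation we may assume it fails for $I=(0,e)$. For every $k$, some $X_a$ then meets all the intervals $(ie/k,(i+1)e/k)$ with $0\leq i<k$. Apply Lemma \ref{finite}, intersect the resulting sets with $[0,e]$ and add the points $0$ and $e$. We obtain a definable family $(F_b)_{b\in B}$ of finite subsets of $[0,e]$, each containing $0$ and $e$, in which the greatest distance between consecutive points can be arbitrarily small. These sets have unbounded size. Let $V$ be the set given by Lemma \ref{sequence}. It is the range of a sequence which decreases to $0$.

For $\delta,\varepsilon\in V$, let $B_{\delta,\varepsilon}$ be the set of $b\in B$ such that all distances between consecutive points of $F_b$ lie in $[\delta,\varepsilon]$. On the set of pairs $(b,x)$ with $b\in B_{\delta,\varepsilon}$ and $x\in F_b$, put
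\[
(b,x)\sim(c,y)\quad\text{if and only if}\quad F_b\sim_{\delta/2}F_c\ \text{ and }\ |x-y|<\delta/2.
\]
This relation is totally bounded, by (B) applied to the sets $F_b$ and to singletons. Let $W_{\delta,\varepsilon}$ be the set of local infima of the function $(b,x)\mapsto x$ for $\sim$. The sets $W_{\delta,\varepsilon}$ form a definable family, and each is finite by Lemma \ref{extrema}. Let $W$ be their union.

We claim that $W$ is dense in $(0,e)$. Let $\varepsilon\in V$ and choose $\delta\in V$ such that $B_{\delta,\varepsilon}\neq\emptyset$. Choose $n$ such that $B^\prime=\{b\in B_{\delta,\varepsilon}:|F_b|=n\}$ is non-empty. For $b\in B^\prime$ let $x_1(b)<...<x_n(b)$ enumerate $F_b$, and put $w_i=\inf\{x_i(b):b\in B^\prime\}$. If $b\in B^\prime$ and $(c,y)\sim(b,x_i(b))$, then (A) gives $c\in B^\prime$ and $y=x_i(c)\geq w_i$. Hence $w_i\in W_{\delta,\varepsilon}$. Moreover $w_1=0$, $w_n=e$ and $w_i\leq w_{i+1}\leq w_i+\varepsilon$ for all $i<n$. So every point of $[0,e]$ is within $\varepsilon$ of $W$, which proves the claim.

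For $v\in V$, let $W_v$ be the union of the sets $W_{\delta,\varepsilon}$ with $\delta,\varepsilon\in V\cap[v,\infty)$. It is finite. For $w\in W$, let $\rho(w)$ be the greatest $v\in V$ such that $w\in W_v$. Put $w\prec w^\prime$ if $\rho(w)>\rho(w^\prime)$, or if $\rho(w)=\rho(w^\prime)$ and $w<w^\prime$. This is a definable linear ordering of the infinite set $W$ in which every element has finitely many predecessors. So (1) fails. \endproof

A theorem of Hieronymi in \cite{h} implies that an expansion of the real field which defines a dense $\omega$-orderable set defines $\mathbb{Z}$ (see also Theorem C of \cite{fhw}). When $\mathbb{Z}$ is not definable, Hieronymi and Miller prove in \cite{hm} that Assouad dimension agrees with topological dimension on projections of closed definable sets. This gives strong metric information about each nowhere dense definable subset of $\mathbb{R}$. The point of the next result is uniformity over a family on which, as a whole, no topological condition is imposed. A family of subsets of $\mathbb{R}$ is uniformly porous if there is some $\theta>0$ such that, for each member $X$ and each open interval $I$ of finite length $l>0$, the set $I\setminus X$ contains an open interval of length $\theta l$.

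\begin{cor}\label{porous}
For an expansion $M$ of the real field, these conditions are equivalent:

(1) $M$ does not define $\mathbb{Z}$,

(2) every definable family of nowhere dense subsets of $\mathbb{R}$ is uniformly porous,

(3) for every definable family $(X_a)_{a\in A}$ of nowhere dense subsets of $\mathbb{R}$, there is some $k\geq 1$ such that $\bigcup_{a\in A}X_a^k$ is nowhere dense in $\mathbb{R}^k$.
\end{cor}

\proof Assume (1), so that there is no dense $\omega$-orderable set. Given a definable family $(X_a)_{a\in A}$ of nowhere dense sets, apply Theorem \ref{uniform} to $I=(0,1)$ and the family of all $\lambda X_a+\mu$ with $\lambda>0$ and $\mu\in\mathbb{R}$. This gives (2).

Suppose (3) fails for $(X_a)_{a\in A}$ and let $(F_b)_{b\in B}$ be as in Lemma \ref{finite}. The closure of $\bigcup_bF_b^k$ contains $\bigcup_aX_a^k$, so $\bigcup_bF_b^k$ is somewhere dense for every $k$. By Lemma \ref{spread}(1) the finite sets $F_b-F_c$ form a rich family. By (C) a rich family is not uniformly porous. So (2) fails.

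Finally, if $\mathbb{Z}$ is definable then (3) fails for the family $(\lambda\mathbb{Z})_{\lambda>0}$. \endproof

Following Miller in \cite{m}, an expansion of the real field is d-minimal if for each definable family of subsets of $\mathbb{R}$ there is some $m<\omega$ such that every member with empty interior is a union of $m$ discrete sets. Farris and Hieronymi have shown in \cite{fh} that it is equivalent to ask this of each definable set separately. Our last result extends the bound from a d-minimal open core to the whole structure.

\begin{cor}\label{dmin}
Suppose $M$ expands the real field and $M^\circ$ is d-minimal. Let $(X_a)_{a\in A}$ be a family of nowhere dense subsets of $\mathbb{R}$ which is definable in $M$. Then there is some $m<\omega$ such that every $X_a$ is a union of $m$ discrete sets.
\end{cor}

\proof If $M$ defined $\mathbb{Z}$ then $M^\circ$ would define $\mathbb{Q}$, contrary to d-minimality. So, by Corollary \ref{porous}, there is some $k$ such that the closure of $\bigcup_aX_a^k$ has empty interior. It is therefore enough to prove the following by induction on $k$. If $Z\subseteq\mathbb{R}^k$ is an $F_\sigma$ set with empty interior which is definable in $M^\circ$, then there is some $m$ such that every $X\subseteq\mathbb{R}$ with $X^k\subseteq Z$ is a union of $m$ discrete sets.

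For $k=1$ this follows from d-minimality. Let $k>1$ and let $Z^\prime$ be the set of $\bar{x}\in\mathbb{R}^{k-1}$ such that $Z_{\bar{x}}$ has non-empty interior. It is definable in $M^\circ$. Write $Z=\bigcup_{n<\omega}Z_n$ with each $Z_n$ closed. By the Baire category theorem, $Z^\prime$ is the union of the sets $\{\bar{x}:\{\bar{x}\}\times J\subseteq Z_n\}$, where $n<\omega$ and $J$ is a non-empty open interval with rational endpoints. Each of these sets is closed and has empty interior, so $Z^\prime$ is an $F_\sigma$ set with empty interior. Now let $X^k\subseteq Z$. If $X^{k-1}\subseteq Z^\prime$ then the induction hypothesis provides a bound. Otherwise $X$ is contained in a fibre of $Z$ with empty interior, and d-minimality of $M^\circ$ provides a bound. \endproof

\begin{thebibliography}{99}

\bibitem{be} A. Block Gorman and E. Elbaz Saban. O-minimal open core is not an elementary property. arXiv:2605.13683, 2026.

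\bibitem{bh} G. Boxall and P. Hieronymi. Expansions which introduce no new open sets. \emph{J. Symbolic Logic}, 77:111--121, 2012. Numbering as in arXiv:1002.3762.

\bibitem{dms} A. Dolich, C. Miller, and C. Steinhorn. Structures having o-minimal open core. \emph{Trans. Amer. Math. Soc.}, 362:1371--1411, 2010.

\bibitem{vdd} L. van den Dries. \emph{Tame topology and o-minimal structures}. London Math. Soc. Lecture Note Series 248. Cambridge University Press, 1998.

\bibitem{fh} M. Farris and P. Hieronymi. Uniform bounds in d-minimal structures. arXiv:2606.02316, 2026.

\bibitem{fhw} A. Fornasiero, P. Hieronymi, and E. Walsberg. How to avoid a compact set. \emph{Adv. Math.}, 317:758--785, 2017.

\bibitem{gh} A. G\"{u}nayd\i n and P. Hieronymi. The real field with the rational points of an elliptic curve. \emph{Fund. Math.}, 211:15--40, 2011.

\bibitem{ho} A. Hasson and A. Onshuus. Embedded o-minimal structures. \emph{Bull. London Math. Soc.}, 42:64--74, 2010.

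\bibitem{h} P. Hieronymi. Defining the set of integers in expansions of the real field by a closed discrete set. \emph{Proc. Amer. Math. Soc.}, 138:2163--2168, 2010.

\bibitem{hm} P. Hieronymi and C. Miller. Metric dimensions and tameness in expansions of the real field. \emph{Trans. Amer. Math. Soc.}, 373:849--874, 2020.

\bibitem{hnw} P. Hieronymi, T. Nell, and E. Walsberg. Wild theories with o-minimal open core. \emph{Ann. Pure Appl. Logic}, 169:146--163, 2018.

\bibitem{hw} P. Hieronymi and E. Walsberg. Interpreting the monadic second order theory of one successor in expansions of the real line. \emph{Israel J. Math.}, 224:39--55, 2018.

\bibitem{kps} J. Knight, A. Pillay, and C. Steinhorn. Definable sets in ordered structures II. \emph{Trans. Amer. Math. Soc.}, 295:593--605, 1986.

\bibitem{lp} J. Loveys and Y. Peterzil. Linear o-minimal structures. \emph{Israel J. Math.}, 81:1--30, 1993.

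\bibitem{m} C. Miller. Tameness in expansions of the real field. In \emph{Logic Colloquium '01}, Lecture Notes in Logic 20, pages 281--316. Association for Symbolic Logic, 2005.

\bibitem{ms} C. Miller and P. Speissegger. Expansions of the real line by open sets: o-minimality and open cores. \emph{Fund. Math.}, 162:193--208, 1999.

\bibitem{ps} Y. Peterzil and S. Starchenko. A trichotomy theorem for o-minimal structures. \emph{Proc. London Math. Soc.}, 77:481--523, 1998.

\end{thebibliography}

\end{document}
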